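# A short proof of the finite-dimensional Arveson–Stinespring theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartz and Lupini proved that a matrix-valued unital completely positive map on a finite-dimensional operator system $S\subset A$ dilates to a finite-dimensional representation of $A$, provided that every irreducible representation of $A$ is finite-dimensional. We give a half-page proof that uses no matrix convexity and no theory of pure maps. Take an extreme point of the ordinary convex set of extensions of the map to $A$. Its minimal Stinespring dilation is already finite-dimensional. The proof gives a dimension bound, and an example shows that this bound is asymptotically sharp.

## 1. The theorem and previous work

Throughout, $A$ is a unital C\*-algebra, representations are unital \*-representations, and u.c.p. means unital completely positive. An *operator system* $S\subset A$ is a self-adjoint subspace containing $1$. A u.c.p. map $\varphi:S\to B(H)$ *dilates* to a representation $\pi:A\to B(K)$ if there is an isometry $V:H\to K$ with

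$$\varphi(s)=V^*\pi(s)V\qquad(s\in S).$$

After identifying $H$ with $VH$, this reads $\varphi(s)=P_H\pi(s)|_H$. The algebra $A$ is *FDI* if all its irreducible representations are finite-dimensional. It is *$r$-subhomogeneous* if they all have dimension at most $r$.

**Theorem 1** (Hartz–Lupini [8, Theorem 1.5]). *Let $A$ be a unital FDI C\*-algebra, let $S\subset A$ be an operator system of dimension $d<\infty$, and let $H$ be a Hilbert space of dimension $n<\infty$. Then every u.c.p. map $\varphi:S\to B(H)$ dilates to a finite-dimensional representation of $A$.*

For $r$-subhomogeneous $A$, they also obtain the bound $\dim K\le r^2n^3(d+1)$ [8, Proposition 3.4].

Theorem 1 unifies finite-dimensional dilation theorems of Egerváry [6], McCarthy–Shalit [10], Cohen [3], and Davidson–Dor-On–Shalit–Solel [4], all of which concern commutative $A$. A related later result for matrix-valued measures is the Richter–Tchakaloff theorem of Mädler and Schmüdgen [9].

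The only previous proof of Theorem 1 in full generality that I know is the original one. It has four stages.

1. Three lemmas relate a matrix convex set to auxiliary convex sets $\Gamma_n$. They yield a Minkowski theorem for matrix convex sets, which writes $\varphi$ as a finite matrix convex combination of matrix extreme points.
2. By results of Farenick [7], these matrix extreme points are pure maps, and they extend to pure maps on $A$.
3. By a theorem of Arveson [1, Corollary 1.4.3], pure maps on $A$ dilate to irreducible representations.
4. Two further lemmas and Stinespring's theorem assemble the pieces into a dilation of $\varphi$.

### What is new

The main contribution is a proof that replaces all four stages by a single dimension count. It gives the following statement, which needs no hypothesis on $A$.

**Theorem 2.** *Let $A$ be any unital C\*-algebra, let $S\subset A$ be an operator system of dimension $d<\infty$, and let $H$ be a Hilbert space of dimension $n<\infty$. Then every u.c.p. map $\varphi:S\to B(H)$ dilates to a direct sum of at most $n^2d$ irreducible representations of $A$.*

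If $A$ is FDI, each summand is finite-dimensional, so **Theorem 1 follows at once**. If $A$ is $r$-subhomogeneous, we get

$$\dim K\le rn^2d. \tag{1}$$

Section 3, which is independent of the proof, shows that no general bound can be smaller than $rn^2(d-3)$.

### Origin of the method

Perturbing a completely positive map by an element of the commutant is the device in Arveson's description of extreme u.c.p. maps [1, Theorem 1.4.6], which corresponds to $S=\mathbb C1$. The idea of choosing an extreme solution of a moment problem is classical; see Douglas [5]. A similar count shows that an extreme quantum measurement on $\mathbb C^n$ has at most $n^2$ outcomes (Chiribella–D'Ariano–Schlingemann [2]). The observation here is that these ideas, applied to the set of extensions of $\varphi$, prove Theorem 1 directly. None of these three results is assumed below.

## 2. The proof

We use three textbook theorems.

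* **Arveson's extension theorem, matrix-valued case** [11, Theorem 6.2]. If $\dim H<\infty$, every u.c.p. map $S\to B(H)$ extends to a u.c.p. map $A\to B(H)$.
* **Stinespring's theorem** [11, Theorem 4.1]. Every u.c.p. map $\psi:A\to B(H)$ has the form $\psi(a)=V^*\pi(a)V$, where $\pi:A\to B(K)$ is a representation and $V:H\to K$ is an isometry. In particular, $\psi$ is contractive. By restricting $\pi$, we may assume that $\pi(A)VH$ has dense span in $K$. The dilation is then called *minimal*.
* **The Krein–Milman theorem** [12, Theorem 3.23]. A nonempty compact convex subset of a Hausdorff locally convex space has an extreme point.

**Proof of Theorem 2.**

*Step 1: choose an extreme extension.* Let $E$ be the set of u.c.p. maps $A\to B(H)$ that extend $\varphi$. It is convex, and it is nonempty by Arveson's theorem. In the topology of pointwise convergence, it is a closed subset of the compact product $\prod_{a\in A}\{x\in B(H):\|x\|\le\|a\|\}$. So $E$ has an extreme point $\psi$. Let $\psi=V^*\pi(\cdot)V$ be a minimal Stinespring dilation, acting on $K$. Then $\pi$ dilates $\varphi$.

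Let $R$ be the real vector space of self-adjoint operators in $B(K)$ that commute with $\pi(A)$. For $T\in R$, put

$$\psi_T(a)=V^*T\pi(a)V\qquad(a\in A).$$

*Step 2: if $\psi_T$ vanishes on $S$, then $T=0$.* By scaling, assume $\|T\|\le1$. The operators $(1\pm T)^{1/2}$ commute with $\pi(A)$, so

$$(\psi\pm\psi_T)(a)=V^*(1\pm T)^{1/2}\,\pi(a)\,(1\pm T)^{1/2}V.$$

Hence both maps $\psi\pm\psi_T$ are completely positive. They agree with $\varphi$ on $S$, which contains $1$, so they belong to $E$. Their midpoint $\psi$ is extreme, so $\psi_T=0$ on all of $A$. Therefore

$$\langle T\pi(a)Vh,\ \pi(b)Vh'\rangle=\langle\psi_T(b^*a)h,\ h'\rangle=0\qquad(a,b\in A,\ \ h,h'\in H).$$

By minimality, $T=0$.

*Step 3: count.* Choose a basis $s_1,\dots,s_d$ of $S$ consisting of self-adjoint elements. By Step 2,

$$T\longmapsto\big(\psi_T(s_1),\dots,\psi_T(s_d)\big)$$

is an injective real-linear map from $R$ into the space of $d$-tuples of self-adjoint operators on $H$. Thus $\dim_{\mathbb R}R\le n^2d$.

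Suppose $K=K_1\oplus\dots\oplus K_m$ is an orthogonal decomposition into nonzero reducing subspaces for $\pi$. The projections onto the $K_i$ are linearly independent elements of $R$, so $m\le n^2d$. Take a decomposition with $m$ as large as possible. No $K_i$ can be split further, so $\pi$ acts irreducibly on each $K_i$. ∎

This completes the proofs of Theorems 1 and 2 and of the bound (1).

**Remark.** The proof applies to every extreme point of $E$. So when $A$ is FDI, the usual Arveson–Stinespring construction (extend, then dilate minimally) produces a finite-dimensional space whenever the chosen extension is extreme.

## 3. The bound is asymptotically sharp

The bound (1) improves the published bound $r^2n^3(d+1)$ by a factor greater than $rn$. Most of this gain can also be extracted from [8]: taking the direct sum of the irreducible representations found there, instead of applying Stinespring's theorem again, gives $rn^2(d+1)$. No matching lower bound is given in [8]. Here is one.

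**Proposition 3.** *Let $r,n\ge1$ and $d\ge4$. There are an $r$-subhomogeneous unital C\*-algebra $A$, an operator system $S\subset A$ with $\dim S\le d$, and a u.c.p. map $\varphi:S\to B(H)$ with $\dim H=n$, such that every representation of $A$ dilating $\varphi$ has dimension at least $rn^2(d-3)$.*

**Proof.** The $n^2$ functions $z^p\bar z^q$, $0\le p,q<n$, are linearly independent on $\mathbb C$. Their vectors of values at points of $\mathbb C$ therefore span $\mathbb C^{n^2}$. Choosing a basis among these vectors gives a set $Y\subset\mathbb C$ of $n^2$ points such that the restrictions of the functions to $Y$ form a basis of $C(Y)$.

Let $X=Y\times\{1,\dots,d-3\}$. Write $z\in C(X)$ for the first coordinate and $e_j$ for the indicator function of $Y\times\{j\}$. Then the functions

$$e_jz^p\bar z^q\qquad(1\le j\le d-3,\ \ 0\le p,q<n) \tag{2}$$

form a basis of $C(X)$.

Let $A=C(X)\otimes M_r$. This is a direct sum of copies of $M_r$, so it is $r$-subhomogeneous. Identify $C(X)$ with its centre, and define

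$$S=\operatorname{span}\{e_1,\dots,e_{d-3},\,z,\,\bar z,\,|z|^2\}\subset A,\qquad H=\operatorname{span}\{1,z,\dots,z^{n-1}\}\subset\ell^2(X).$$

Since $\sum_je_j=1$, the space $S$ is an operator system. Also $\dim S\le d$ and $\dim H=n$. Define $\varphi(f)h=P_H(fh)$ for $f\in S$ and $h\in H$. This map is u.c.p., because it is a compression of the multiplication representation of $C(X)$.

Suppose that $\varphi=V^*\pi(\cdot)V$ on $S$, where $\pi:A\to B(K)$ is a representation and $V$ is an isometry. Whenever $h$ and $zh$ both lie in $H$,

$$\|\pi(z)Vh-V(zh)\|^2=\langle\varphi(|z|^2)h,h\rangle-2\operatorname{Re}\langle\varphi(z)h,zh\rangle+\|zh\|^2=0,$$

since both inner products equal $\|zh\|^2$. Put $\xi=V1$. By induction, $V(z^p)=\pi(z^p)\xi$ for $0\le p<n$. For a function $f=e_jz^p\bar z^q$ from (2), it follows that

$$\langle\pi(f)\xi,\xi\rangle=\langle\pi(e_j)V(z^p),V(z^q)\rangle=\langle\varphi(e_j)z^p,z^q\rangle=\sum_{x\in X}f(x).$$

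By linearity, $\langle\pi(f)\xi,\xi\rangle=\sum_{x}f(x)$ for every $f\in C(X)$. In particular, $\pi(\delta_x)\ne0$ for the indicator function $\delta_x$ of each point $x\in X$.

The subspaces $\pi(\delta_x)K$ are thus nonzero and mutually orthogonal. Each carries a unital representation of $M_r$, so each has dimension at least $r$. Hence $\dim K\ge r|X|=rn^2(d-3)$. ∎

Let $D(r,n,d)$ be the least dilation dimension that suffices for every u.c.p. map $S\to B(H)$ with $A$ $r$-subhomogeneous, $\dim S\le d$ and $\dim H=n$. Combining (1) with Proposition 3 gives

$$rn^2(d-3)\ \le\ D(r,n,d)\ \le\ rn^2d\qquad(d\ge4).$$

So (1) has the correct order in all three parameters for $d\ge4$, and $D(r,n,d)/(rn^2d)\to1$ as $d\to\infty$, uniformly in $r$ and $n$.
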